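# Sharp bounds on confinement factors from the QCD equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a quasiparticle model of hot QCD can reproduce, without choosing a form for its masses or its confinement factor. The entropy of a quark flavour is at least $7\pi^2/15$ times its number susceptibility, in units of the temperature. Equality holds exactly for massless quarks with an energy-independent confinement factor. We obtain the complete attainable region, and the sharp bound in a Polyakov-loop background. Lattice data near $T_c$ violate the bound for a gas of quarks and gluons, and at 200 MeV they require gluons to be much more strongly suppressed than quarks. A closed-form model with mesonic modes reproduces the entropy together with the whole flavour susceptibility matrix. The inequality extends to all chemical potentials, where it bounds the pressure by the zero-density equation of state.

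## 1. Introduction

Strongly interacting matter passes from hadrons to a quark-gluon plasma in a crossover at $T_c\simeq155$ MeV. Its equation of state (EOS) [1] and its quark number susceptibilities [2,3] are known in the continuum limit of lattice QCD. Weak-coupling methods [4] describe these quantities only well above $T_c$. Closer to the transition, the degrees of freedom have to be inferred with the help of models.

The most common models are gases of massive quasiparticles [5,6]. Schneider and Weise [7], and Schneider, Renk, Thaler, Polleri and Weise [8], proposed to keep the masses small and to multiply the distribution functions by a confinement factor $C(T)$, common to quarks and gluons. They fitted the lattice EOS of the time and extended the model to small chemical potential (see also [9]). Later models introduced widths [10] or a Polyakov loop [11].

Mass-only fits to the modern EOS underestimate the susceptibilities [12]. This has prompted momentum-dependent masses [13,14] and, recently, a model that gives up the quasiparticle form of the density [15]. It has also been argued, by comparing the entropy with that of ideal gases, that gluons remain confined above $T_c$ [16]. Each of these conclusions rests on a particular ansatz. A fit cannot show whether a mismatch is curable, or how much of the entropy must belong to quarks.

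Here we answer both questions for a whole class of models, which contains that of [8]. Charge fluctuations per unit entropy are a familiar diagnostic [17]. We show that they obey sharp inequalities, and that the ansatz of [8] is the extremal case. All results concern quasiparticle models as defined below; they are not theorems about QCD itself. Numbers are evaluated by hand from published lattice results.

## 2. Quasiparticles and state counting

We measure energies in units of $T$ unless stated otherwise. Consider a species with $g$ internal states, antiparticles included. Let $N(\omega)$ be the number of its states per volume with energy below $\omega$. After an integration by parts, its pressure reads

$$
P=\frac12\int_0^\infty d\omega\,N(\omega)\,[f(\omega-\mu)+f(\omega+\mu)],\qquad N(\omega)=\frac{g\,\omega^3}{6\pi^2}\,\nu(\omega), \tag{1}
$$

where $f$ is the Fermi or Bose function. The function $\nu$ is an energy-resolved confinement factor. It equals one for a free massless gas.

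By a *quasiparticle model* we mean one whose entropy and net densities are the derivatives of the pressures (1) at fixed $N$. The spectrum may depend on $T$ and $\mu$ in any way, since a background term $B$ cancels the corresponding derivatives [5]. With $G=-f'$, the entropy and the susceptibility of the species at $\mu=0$ are

$$
\sigma=\int_0^\infty d\omega\,N\,\omega\,G,\qquad x=\int_0^\infty d\omega\,N\,(-G'). \tag{2}
$$

A $\mu$-dependence of $N$ does not contribute to $x$, because the net density vanishes at $\mu=0$ for every $N$.

Our assumption on the spectrum is

$$
0\le\nu\le1,\qquad \nu\ \text{is a non-decreasing function of }\omega. \tag{3}
$$

We call such spectra *admissible*. They include the following cases.

**Dispersion relations.** Let $\omega_k\ge k$, with $\omega_k/k$ non-increasing. This covers every timelike dispersion relation with group velocity at most one. It also covers $\omega_k^2=k^2+m^2(k)$ with constant or falling mass, as in [6,14]. The set $K(\omega)=\{\mathbf k:\omega_k\le\omega\}$ lies in the ball of radius $\omega$, so $\nu\le1$. For $\lambda\ge1$ we have $\omega_{\lambda k}\le\lambda\omega_k$, hence $\lambda K(\omega)\subset K(\lambda\omega)$ and $N(\lambda\omega)\ge\lambda^3N(\omega)$. This is (3).

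**Confinement factors and mixtures.** Condition (3) is preserved by averaging over spectra, for instance over a mass distribution, and by multiplication with $C\le1$. The model of [8] has $\nu=C\,(1-m^2/\omega^2)^{3/2}$ for $\omega>m$.

**Widths.** Take the inverse propagator $\omega^2-k^2-M^2+2i\gamma\omega$ of [10], with constant $\gamma<M$. The two-loop entropy and density functionals [4] then have the form (2), with

$$
N=g\int\frac{d^3k}{(2\pi)^3}\,\frac{\delta-\sin\delta\cos\delta}{\pi},\qquad \cot\delta=\frac{k^2+M^2-\omega^2}{2\gamma\omega},\quad 0<\delta<\pi .
$$

Write $\omega^2-M^2+2i\gamma\omega=(a+ib)^2$ with $a,b>0$. Integrating by parts in $k$ gives

$$
N=\frac{g}{6\pi^2}\,\frac{4(2ab)^3}{\pi}\int_0^\infty\frac{k^4\,dk}{[k^4+2(b^2-a^2)k^2+(a^2+b^2)^2]^2}=\frac{g\,a^3}{6\pi^2},
$$

since the integral equals $\pi/(32b^3)$. Thus $\nu=y^{3/2}$ with $y=a^2/\omega^2$, and $y$ obeys

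$$
\omega^2=\frac{M^2-\gamma^2/y}{1-y}.
$$

The right side is positive only for $\gamma^2/M^2<y<1$, where it increases from $0$ to $\infty$. The spectrum is therefore admissible.

We do not claim (3) for momentum-dependent widths [13] or for a momentum cutoff in the thermal integrals.

Our basic tool is Chebyshev's integral inequality [18]. For a positive weight $w$, a strictly increasing function $r$ and a non-decreasing $\nu$,

$$
\int w\int\nu wr-\int wr\int\nu w=\frac12\iint w(\omega)w(\omega')\,[\nu(\omega)-\nu(\omega')]\,[r(\omega)-r(\omega')]\ \ge0 . \tag{4}
$$

Equality holds only if $\nu$ is constant almost everywhere.

## 3. Dynamical quarks

For one quark flavour, $g=12$. Equation (2) becomes $x=\int\nu w$ and $\sigma=\int\nu wr$, with

$$
w=\frac{2}{\pi^2}\,\omega^3(-G'),\qquad r=\frac{\omega G}{-G'}. \tag{5}
$$

For the Fermi function, $r=\omega\coth(\omega/2)$ is strictly increasing, $\int w=1$ and $\int wr=7\pi^2/15$. Hence (4) gives

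$$
\boxed{\ \sigma\ \ge\ \frac{7\pi^2}{15}\,x\ } \tag{6}
$$

Equality holds if and only if $\nu$ is a constant $C=x$. Among all admissible spectra with a given susceptibility, massless quarks with a confinement factor thus carry the least entropy. The condition $\nu\le1$ was not needed for (6).

The opposite boundary is also explicit. Given $0<x\le1$, choose $E$ such that $x=\int_E^\infty w$, and put $\Phi(x)=\int_E^\infty wr$. Let $\theta_E$ be the unit step at $E$. For any admissible $\nu$ with the same $x$,

$$
\Phi(x)-\sigma=\int(\theta_E-\nu)\,w\,[r-r(E)]\ge0,
$$

because the two differences in the integrand have the same sign. The step is admissible, and mixtures of the step and the constant fill the interval between the two bounds.

The entropy $s_g$ of admissible gluons can take any value between $0$ and $32\pi^2/45$. A total entropy $s$ and susceptibilities $0<x_f\le1$ are therefore realised by admissible quarks and gluons **if and only if**

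$$
\frac{7\pi^2}{15}\sum_f x_f\ \le\ s\ \le\ \sum_f\Phi(x_f)+\frac{32\pi^2}{45}. \tag{7}
$$

We define the effective gluon confinement factor as $C_g=s_g/(32\pi^2/45)$.

It remains to relate the $x_f$ to the measured matrix $\chi_{ff'}=\partial n_f/\partial\mu_{f'}$. Let $X=\mathrm{diag}(x_u,x_u,x_s)$. Without mean fields, $\chi=X$. A repulsive vector field shifts $\mu\to\mu-Fn$ with a positive semidefinite matrix $F$, and gives $\chi=(X^{-1}+F)^{-1}$. We allow for both cases by assuming only

$$
\chi\le X\quad\text{as quadratic forms.} \tag{8}
$$

Attractive vector forces are excluded. With the isospin susceptibility $\chi_I=\chi_{uu}-\chi_{ud}$, (8) implies $x_u\ge\chi_I$ and $x_s\ge\chi_{ss}$. Therefore

$$
s-s_g\ \ge\ S_1\equiv\frac{7\pi^2}{15}\,(2\chi_I+\chi_{ss}). \tag{9}
$$

## 4. The Polyakov loop

A Polyakov loop suppresses quarks through colour phases and can evade (6). At $\mu=0$ the phases are $\varphi_j=(\varphi,-\varphi,0)$. The loop $\ell=(1+2\cos\varphi)/3$ lies in $[0,1]$ for $0\le\varphi\le2\pi/3$. The Fermi function is replaced by its colour average, so that

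$$
G(\omega)=\sum_{k\ge1}(-1)^{k+1}k\,\ell_k\,e^{-k\omega},\qquad \ell_k=\frac{1+2\cos k\varphi}{3}.
$$

We show that $w$ in (5) is still positive and $r$ still increasing, for every $\ell\in[0,1]$. Insert

$$
e^{-k\omega}=\int_0^\infty du\,\frac{k\,e^{-k^2/4u-u\omega^2}}{2\sqrt\pi\,u^{3/2}} .
$$

The sum converges absolutely for $\omega>0$, and we obtain

$$
G(\omega)=\int_0^\infty du\,\frac{\Theta(u)}{2\sqrt\pi\,u^{3/2}}\,e^{-u\omega^2},\qquad
\Theta=\sum_{k\ge1}(-1)^{k+1}k^2\ell_k\,q^{k^2},\quad q=e^{-1/4u}. \tag{10}
$$

The function $\Theta$ is strictly positive. We check this in two overlapping ranges.

*Large $u$.* Poisson summation gives

$$
\Theta=\frac{2\sqrt\pi}{3}\,u^{3/2}\sum_{j}\sum_{n\in\mathbb Z}(2u\,\omega_{jn}^2-1)\,e^{-u\omega_{jn}^2},\qquad \omega_{jn}=\varphi_j+(2n+1)\pi .
$$

Since $|\omega_{jn}|\ge\pi/3$, the sum is positive for $u\ge9/(2\pi^2)$, that is, for $q\ge e^{-\pi^2/18}=0.577\ldots$

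*Small $u$.* Let $q\le0.58$ and $t=3\ell\in[0,3]$. Then $3\ell_k=1+2T_k((t-1)/2)$, where $T_k$ is the Chebyshev polynomial. In particular $3\ell_2=t^2-2t$ and $3\ell_3=t^3-3t^2+3$. The bound $|T_k'|\le k^2$ gives $|3\ell_k(t)-3\ell_k(0)|\le k^2t$. Consequently

$$
\begin{aligned}
3\Theta-3\Theta|_{t=0}&\ge tq\Big[1-4(t-2)q^3-9t(3-t)q^8-\sum_{k\ge4}k^4q^{k^2-1}\Big]\\
&\ge tq\,\big[1-4q^3+(3-t)q^3(4-27q^5)-0.08\big]\ \ge0,
\end{aligned}
$$

because $4q^3<0.79$ and $27q^5<2$. Finally, $\Theta|_{t=0}=9\sum_{j\ge1}(-1)^{j+1}j^2q^{9j^2}$ is an alternating series with decreasing terms, and is positive.

So $G$ is a positive mixture of Gaussians, and $G>0$, $-G'>0$. Moreover $1/r=2\langle u\rangle$, where the average is taken with the integrand of (10). Its derivative with respect to $\omega^2$ is $-2\,\mathrm{Var}(u)<0$. Hence $r$ is strictly increasing and (4) applies.

The two remaining integrals are standard Fourier series:

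$$
x_0=\int w=\frac{12}{\pi^2}\sum_k\frac{(-1)^{k+1}\ell_k}{k^2}=1-\frac{2\varphi^2}{\pi^2},
$$

$$
\int wr=\frac{48}{\pi^2}\sum_k\frac{(-1)^{k+1}\ell_k}{k^4}=\frac{7\pi^2}{15}-\frac{4\varphi^2}{3}+\frac{2\varphi^4}{3\pi^2}.
$$

Eliminating $\varphi$, we find for every flavour

$$
\boxed{\ \sigma_f\ge R(x_0)\,x_f,\qquad x_f\le x_0,\qquad R(x)=\frac{\pi^2}{6}\Big(x+2-\frac1{5x}\Big)\ } \tag{11}
$$

All flavours share the same $x_0\in[1/9,1]$, and $R$ is increasing. The unknown loop can therefore be eliminated:

$$
\sum_f\sigma_f\ge R\big(\max_f x_f\big)\sum_f x_f .
$$

For $\max_f x_f\ge1/9$ this cannot be improved. It is attained by $x_0=\max_f x_f$ and $\nu_f=x_f/x_0$.

The response of the loop to $\mu$ is compatible with (8). Let $\lambda$ be the imaginary part of the loop. At a stable mean-field minimum it adds $i\lambda\,c\cdot\mu-K\lambda^2/2$ to the pressure, with a real vector $c$ and $K>0$. Its stationary value contributes $-cc^T/K$ to $\chi$. Thus, for $\chi_I\ge1/9$,

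$$
s-s_g\ \ge\ S_2\equiv R(\chi_I)\,(2\chi_I+\chi_{ss}). \tag{12}
$$

Here $s_g$ stands for all entropy not carried by quarks, including that of the Polyakov-loop potential. Its sign was not used.

## 5. Mesonic modes

Flavour correlations can also signal bound states [19]. We return to $\ell=1$ without mean fields, and add bosonic isotriplets and strange isodoublets, with the quantum numbers of pions and kaons and arbitrary admissible spectra.

For bosons, $r=\omega\tanh(\omega/2)$ is increasing. A free massless particle-antiparticle pair has $x=1/3$ and $\sigma=4\pi^2/45$. By (4), every charged pair obeys $\sigma\ge(4\pi^2/15)\,x$.

Let $x_\pi$ and $x_K$ be the susceptibilities of the $\pi^\pm$-like and $K^\pm$-like pairs. Counting flavour charges gives

$$
x_\pi=-\chi_{ud},\qquad x_K=-\chi_{us},\qquad x_u=\chi_{uu}+\chi_{ud}+\chi_{us},\qquad x_s=\chi_{ss}+2\chi_{us}.
$$

It follows that $2x_u+x_s=9\chi_B$, where $\chi_B$ is the baryon number susceptibility. A triplet has $3/2$ times the entropy of its charged pair, and there are two kaon pairs. Adding the bounds,

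$$
s-s_g\ \ge\ S_3\equiv\frac{21\pi^2}{5}\,\chi_B+\frac{2\pi^2}{5}\,|\chi_{ud}|+\frac{8\pi^2}{15}\,|\chi_{us}|. \tag{13}
$$

Equality is reached by massless species with the confinement factors

$$
C_u=\chi_{uu}+\chi_{ud}+\chi_{us},\quad C_s=\chi_{ss}+2\chi_{us},\quad C_\pi=-3\chi_{ud},\quad C_K=-3\chi_{us},\quad C_g=\frac{s-S_3}{32\pi^2/45}. \tag{14}
$$

For mesons, the massless limit is taken after differentiating at $\mu=0$. Whenever these five numbers lie in $[0,1]$, the model (14) reproduces the entropy and all second-order susceptibilities exactly.

Thermodynamic consistency follows from the usual stationarity construction [5,9]. Restore $T$, let $P_a$ be the free massless pressures, and set

$$
p(T,\mu)=\sum_aC_a(\tau)P_a(T,\mu)-B(\tau),\qquad B(\tau)=\sum_aC_a(\tau)P_a(\tau,0)-p_{\rm lat}(\tau).
$$

Since (14) reproduces $s$, the condition $\partial p/\partial\tau=0$ reads

$$
\sum_aC_a'(\tau)\,[P_a(T,\mu)-P_a(\tau,0)]=0 .
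$$

At $\mu=0$ it is solved by $\tau=T$. Its $\tau$-derivative there is $-T^3\,d(s/T^3)/dT$, which is non-zero for the lattice EOS. The implicit function theorem extends the solution to small $\mu$. Stationarity ensures that the entropy and densities keep their quasiparticle form.

One further bound allows a Polyakov loop, repulsion and mesons at the same time. Mesons carry no baryon number and drop out when $\chi$ is contracted with $(1,1,1)$. Thus $9\chi_B\le\sum_f x_f\le3x_0$, and for $3\chi_B\ge1/9$, (11) gives

$$
s-s_g\ \ge\ S_4\equiv9\chi_B\,R(3\chi_B). \tag{15}
$$

## 6. Comparison with lattice data

Table 1 lists the inputs and the four bounds. The susceptibilities are from [3] for $T\le175$ MeV, converted to the flavour basis, and from [2] at higher temperatures. The entropy is from the parametrisation in [1].

We assign an error of $\pm0.7$ to $s$, much of it from the 2% temperature-scale uncertainty quoted in [1], and $\pm0.3$ to each $S_i$. Differences $s-S_i$ then have errors of about $0.8$, and $C_g$ of about $0.11$. This is conservative near $T_c$, where [1] and [3] use the same reference scale.

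**Table 1.** Lattice inputs and minimal non-gluonic entropies, in units of $T$.

| $T$ [MeV] | $\chi_{uu}$ | $\chi_{ud}$ | $\chi_{us}$ | $\chi_{ss}$ | $s$ | $S_1$ | $S_2$ | $S_3$ | $S_4$ |
|---|---|---|---|---|---|---|---|---|---|
| 155 | 0.560 | −0.123 | −0.040 | 0.266 | 5.4 | 7.5 | 6.4 | 5.2 | 2.8 |
| 165 | 0.664 | −0.094 | −0.036 | 0.354 | 6.7 | 8.6 | 7.7 | 6.8 | 4.5 |
| 175 | 0.726 | −0.069 | −0.031 | 0.435 | 8.0 | 9.3 | 8.5 | 7.9 | 5.8 |
| 200 | 0.799 | −0.028 | −0.020 | 0.636 | 10.5 | 10.5 | 9.7 | 9.9 | 8.3 |
| 260 | 0.880 | −0.010 | −0.007 | 0.823 | 13.9 | 12.0 | 11.4 | 11.8 | 10.9 |
| 300 | 0.895 | −0.005 | −0.004 | 0.861 | 15.3 | 12.3 | 11.7 | 12.1 | 11.4 |

**Quarks and gluons alone fail near $T_c$.** At 155 and 165 MeV, $S_1$ exceeds the total entropy by about 40% and 30%, more than twice the error. No choice of admissible masses, widths or confinement factors removes this excess, even if gluons carry no entropy. A Polyakov loop reduces the excess to about 1.0. The same excess remains if, without a loop, one asks only for the diagonal susceptibilities. These smaller discrepancies are not conclusive with the present errors.

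**Gluons are more strongly suppressed than quarks.** At 200 MeV, the bounds (12), (13) and (15) give

$$
C_g\le0.11(11),\qquad C_g\le0.09(11),\qquad C_g\le0.31(11),
$$

respectively. The flavour-averaged quark susceptibility is at least $3\chi_B=0.70$ of its free value in every case. A confinement factor common to quarks and gluons, as assumed in [8], is therefore tenable only if the gluons are also heavy. This supports the picture of [16] without an ansatz for the masses.

**The extremal model describes the data.** Table 2 shows the factors (14). Within errors, all of them lie in $[0,1]$. From 155 to 200 MeV, $C_g$ is compatible with zero, so that $s=S_3$ holds there as a parameter-free relation between lattice observables.

**Table 2.** Confinement factors of the model (14).

| $T$ [MeV] | $C_u$ | $C_s$ | $C_\pi$ | $C_K$ | $C_g$ |
|---|---|---|---|---|---|
| 155 | 0.40 | 0.19 | 0.37 | 0.12 | 0.03 |
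| 165 | 0.53 | 0.28 | 0.28 | 0.11 | −0.01 |
| 175 | 0.63 | 0.37 | 0.21 | 0.09 | 0.01 |
| 200 | 0.75 | 0.60 | 0.08 | 0.06 | 0.09 |
| 260 | 0.86 | 0.81 | 0.03 | 0.02 | 0.31 |
| 300 | 0.89 | 0.85 | 0.02 | 0.01 | 0.45 |

Within the class of Section 5, any other spectrum uses more entropy and leaves less for gluons. The model is not claimed to be unique. Explicit baryons or diquarks, which we have not included, would weaken the bounds.

## 7. Finite chemical potential

The inequality (6) has a counterpart at every $\mu>0$. We take $\ell=1$ and a common quark chemical potential $\mu=\mu_B/3$. Any number of baryon-neutral modes with non-negative entropy may be present.

From (1), the density and entropy of one flavour satisfy

$$
n=\frac12\int N\,[G(\omega-\mu)-G(\omega+\mu)],\qquad
\sigma+\mu n=\frac12\int N\,\omega\,[G(\omega-\mu)+G(\omega+\mu)].
$$

The first kernel is positive. The ratio of the second to the first is

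$$
r=\frac{\omega\,(1+\cosh\omega\cosh\mu)}{\sinh\omega\,\sinh\mu}=\frac{\omega\coth(\omega/2)+(\cosh\mu-1)\,\omega\coth\omega}{\sinh\mu},
$$

which increases with $\omega$. Restoring $T$, (4) yields

$$
\frac{\sigma_f}{n_f}\ge\frac{s_0}{n_0},\qquad p_0(T,\mu)=\frac{7\pi^2}{60}T^4+\frac{\mu^2T^2}{2}+\frac{\mu^4}{4\pi^2}, \tag{16}
$$

where $s_0$ and $n_0$ are the $T$- and $\mu$-derivatives of the free pressure $p_0$.

The bound survives a repulsive mean field that lowers the effective chemical potential to a value in $(0,\mu]$. Indeed, with $z=\mu^2/(\pi T)^2$,

$$
\frac{\partial\ln(s_0/n_0)}{\partial\ln\mu}=\frac{16z/15}{(z+7/15)(z+1)}-1<0 .
$$

Now follow a curve of constant $p_0$ towards higher temperature. On it $d\mu/dT=-s_0/n_0$, so by (16)

$$
\frac{dp}{dT}=s-\frac{s_0}{n_0}\sum_fn_f\ \ge0 .
$$

The curve ends on the axis $\mu=0$ at a temperature $T_*$. If the quasiparticle description holds along the curve, then

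$$
\boxed{\ p(T,\mu)\le p(T_*,0),\qquad T_*^4=T^4+\frac{30}{7\pi^2}\,\mu^2T^2+\frac{15}{7\pi^4}\,\mu^4\ } \tag{17}
$$

Isolated first-order transitions on the way do no harm, since $p$ is continuous.

This is the best bound that follows from the zero-density EOS alone, as long as $s(T_*,0)\le(7\pi^2/5)T_*^3$, or $T_*\lesssim255$ MeV. To see this, define $p(T,\mu)=p(T_*,0)$. Then $dp=3C\,dp_0$, with

$$
C=\frac{s(T_*,0)}{(7\pi^2/5)\,T_*^3}\le1 .
$$

This is a consistent model of three massless flavours with confinement factor $C$ and no gluons, and it attains (17).

At order $\mu^2$, (17) reads $\chi_B\le5s/(21\pi^2)$ in the units of Table 1. The central lattice values reach 92–94% of this limit between 165 and 200 MeV. At $T=0$ we have $T_*=0.128\,\mu_B$. Using $p=1.62\,T^4$ at $T=200$ MeV [1], unpaired quasiparticle quark matter at $\mu_B=1.56$ GeV has at most 47% of the free pressure, or $0.34\ \mathrm{GeV/fm^3}$.

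The extrapolations of [6,9] require a specific ansatz and a numerical flow equation, whereas (17) applies to every admissible model. The phase-quenched bound [20] holds in QCD itself, but it needs separate simulations at non-zero chemical potential.

## 8. Charm suppression

In [8], $J/\psi$ dissociation is attributed to gluons, because their density in that model far exceeds hadronic densities. For admissible gluons without colour phases, the number density is $n_g=\int NG$ and the entropy is $s_g=\int N\omega G$. Applying (4) with $r=\omega$ gives

$$
n_g\le\frac{45\,\zeta(3)}{2\pi^4}\,s_g=0.278\,s_g ,
$$

again with equality for constant $\nu$.

Combined with (13), and with the error included, this limits the gluon density at 200 MeV to about $0.4\ \mathrm{fm^{-3}}$. The free value is $2.0\ \mathrm{fm^{-3}}$. At 300 MeV the central limit is about $3\ \mathrm{fm^{-3}}$. In these models a dense gluon gas is thus available only in the early, hot stage of the fireball. Below about 200 MeV, other dissociation channels cannot be neglected on the grounds of density.

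## Summary

We have replaced the fitted confinement factor of [8] by sharp bounds valid for all admissible spectra. The attainable entropies and susceptibilities of a quark-gluon gas are exactly those in (7). The lower boundary is the massless confinement-factor model, and (11) gives the corresponding boundary with a Polyakov loop.

Lattice data near $T_c$ lie outside the region (7), and at 200 MeV they rule out a common factor for light quarks and light gluons. With mesonic modes included, the closed-form factors (14) reproduce the entropy and the full susceptibility matrix, within errors, at the temperatures examined from 155 to 300 MeV. At finite density, the same inequality bounds the pressure at every $\mu/T$ by the lattice EOS at $\mu=0$.
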